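\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Minimizers in Discrete Space-Time -- \\ A Short Existence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Def.}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Example}[Def]{Example}
\newcommand{\Proof}{\noindent{\em Proof. }}
\newcommand{\QED}{\hfill\rule{2mm}{2.25mm}\par\medskip}
\newcommand{\QEDrem}{\hfill$\blacklozenge$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
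\newcommand{\cT}{\mathcal{T}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Finster's general existence theorem for the
variational principle of the fermionic projector in discrete space-time.
The proof minimizes a linear functional on the closure of a gauge orbit.
All the existence results of the original paper are recovered.
\end{abstract}

In~\cite{F1}, Finster constructed minimizers for a variational principle on
projectors in an indefinite inner product space. His results rest on one
general theorem \cite[Theorem~6.1]{F1}, which asserts compactness modulo a
non-compact gauge group. Here we prove this theorem by a direct estimate.
We minimize a trace on the closure of a gauge orbit. The first variation
shows that, at each space-time point, the minimizing operator splits into
two semi-definite Hermitian blocks, and the required bounds can be read off
from these blocks. No spectral theory of indefinite inner product spaces,
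perturbation, normal form or blow-up is needed.

Sections~\ref{sec1} and~\ref{sec2} contain the setting and the results on
minimizers, and Section~\ref{sec3} relates the method to earlier work.
The general theorem is stated and applied in Section~\ref{sec4}.
Its whole proof is Section~\ref{sec5}, which uses only the definitions.
Section~\ref{sec6} treats homogeneous projectors, for which we also supply
a step that is missing in~\cite{F1}.

\section{Discrete Space-Time and Gauge Transformations} \label{sec1}
Let $M$ be a set of $m$ points. A {\em discrete space-time} of spin dimension
$(n,n)$ is an indefinite inner product space $H$ together with an orthogonal
decomposition into subspaces of signature $(n,n)$, one for each $x\in M$.
The projectors onto these subspaces are denoted by $E_x$. After choosing a
pseudo-orthonormal basis of each subspace, we have
\[ H=\bigoplus_{x\in M}\C^{2n},\qquad
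\langle u|v\rangle=(u|Sv),\qquad S|_{E_x(H)}=\diag(\1_n,-\1_n), \]
where $(.|.)$ is the Euclidean scalar product. The matrices $S$ and $E_x$ are
real and diagonal, and $S^2=\1$. If $A^\dagger$ denotes the Euclidean adjoint,
the adjoint for $\langle.|.\rangle$ is $A^*=SA^\dagger S$. The words
{\em symmetric} and {\em unitary} refer to $A^*$. The words {\em Hermitian}
and {\em positive semi-definite}, as well as the norms $\|.\|$ of vectors and
operators, refer to the Euclidean scalar product.

All our operators lie in the closed cone
\begin{align*}
\cC&=\{P \mid P^*=P \text{ and } \langle u|Pu\rangle\le 0
\text{ for all } u\in H\}\\
&=\{P \mid -SP \text{ is positive semi-definite}\}.
\end{align*}
In the language of~\cite{F1}, $P\in\cC$ means that $(-P)$ is positive.
For an integer $f\ge1$ we consider the closed subsets
\begin{align*}
\cC^f&=\{P\in\cC \mid \operatorname{rank}P\le f\},\\
\cP^f&=\{P\in\cC^f \mid \Tr P=f\},\\
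\cF^f&=\{P\in\cC \mid P^2=P,\ \Tr P=f\}.
\end{align*}
The set $\cF^f$ consists precisely of the {\em fermionic projectors}, that is,
the symmetric idempotents whose image is negative definite of dimension $f$.
Indeed, such an idempotent satisfies
$\langle u|Pu\rangle=\langle Pu|Pu\rangle\le0$. Conversely, if $P\in\cF^f$ and
$u=Pu$, then $\langle u|u\rangle=(u|SPu)\le0$, and equality forces $SPu=0$ and
hence $u=0$. Whenever $\cF^f$ is considered, we assume $f\le mn$, so that it is
not empty.

We write $P(x,y)=E_xPE_y$ and call $\Tr(E_xP)$ the {\em local trace} at $x$.
The {\em gauge group} $\cG\simeq U(n,n)^m$ consists of the unitary operators
$U$ which commute with all the $E_x$. It acts by $P\mapsto UPU^{-1}$ and
preserves each of the above sets.

\section{The Variational Principles, Statement of the Results} \label{sec2}
For an operator $A$ on $E_x(H)$ whose characteristic polynomial has the roots
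$\lambda_1,\dots,\lambda_{2n}$, the {\em spectral weight} is
$|A|=\sum_j|\lambda_j|$. With the {\em closed chain} $A_{xy}=P(x,y)P(y,x)$ and
$\mu\in\R$, set
\[ \cL_\mu[A]=|A^2|-\mu|A|^2,\quad
\cS_\mu[P]=\sum_{x,y\in M}\cL_\mu[A_{xy}],\quad
\cT[P]=\sum_{x,y\in M}|A_{xy}|^2. \]
The functionals $\cS_\mu$ and $\cT$ are continuous, gauge invariant and
homogeneous of degree four in $P$. In the {\em critical case}
$\mu=\frac1{2n}$ the index $\mu$ is dropped. Expanding the square shows that
\begin{equation} \label{crit}
\cL[A]=\frac1{4n}\sum_{i,j=1}^{2n}\big(|\lambda_i|-|\lambda_j|\big)^2\;\ge\;0.
\end{equation}

The following four theorems comprise all the results stated
in~\cite[Section~2]{F1}. The first concerns the variational principle with
constraint \cite[Theorems~2.1, 2.8 and~2.10]{F1}.

\begin{Thm} \label{thmA}
Let $\kappa>0$ and let $\cK$ be one of $\cF^f$, $\cP^f$, $\cC^f$. If the set
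$\{P\in\cK\mid\cT[P]=\kappa\}$ is not empty, then $\cS_0$ has a minimizer $P$
on it. For $\cK=\cC^f$ the set is never empty, and there is $\mu\in\R$ with
\[ \cS_\mu[P]=0=\min_{\cC^f}\cS_\mu. \]
In particular, $P$ is then a stationary point of $\cS_\mu$.
\end{Thm}

The others concern the action without this constraint
\cite[Theorems~2.2, 2.9, 2.3 and~2.5]{F1}.

\begin{Thm} \label{thmB}
The action $\cS_\mu$ has a minimizer in $\cF^f$ if $\mu<\frac1{2n}$, and a
minimizer in $\cP^f$ if $\mu\le\frac1{2n}$.
\end{Thm}

\begin{Thm} \label{thmC}
If $\cS$ has a minimizing sequence $(P_k)$ in $\cF^f$ with
$|\Tr(E_xP_k)|\ge\delta>0$ for all $x$ and $k$, then it has a minimizer in
$\cF^f$.
\end{Thm}
Whether the condition on the local trace can be removed is left open
in~\cite{F1}, and we do not decide it here.

\begin{Def} \label{defhom}
We call $P\in\cF^f$ {\bf homogeneous} if for all $x_0,x_1\in M$ there are a
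permutation $\sigma$ of $M$ with $\sigma(x_0)=x_1$ and a unitary $W$ such that
\[ WPW^{-1}=P,\qquad WE_xW^{-1}=E_{\sigma(x)}\quad\text{for all }x\in M. \]
\end{Def}
This is \cite[Def.~2.4]{F1}, with $W$ the gauge transformation appearing there
followed by the permutation of the summands $\C^{2n}$.

\begin{Thm} \label{thmD}
The action $\cS$ has a minimizer among the homogeneous fermionic projectors.
\end{Thm}

\section{Discussion and Two Examples} \label{sec3}
The proof in~\cite{F1} first determines the signs of the eigenvalues of
$P(x,x)$ by a perturbation argument and derives lower bounds for $\cL[A_{xx}]$.
It then fixes the gauge by minimizing the Hilbert-Schmidt norm, assumes that
the norms diverge, and rescales. A contradiction is reached by distinguishing
whether or not the diagonal blocks of the limit are nilpotent. The critical
case in $\cP^f$ uses, in addition, the strict monotonicity of the infimum
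in~$m$. We keep three ideas from that paper: fixing the gauge by minimization,
comparing the local trace with $\cL[A_{xx}]$, and discarding points where the
local trace tends to zero.

A later approach passes to the gauge invariant local correlation
matrices~\cite{DFS, F2} and reconstructs an operator from their limit.
It extends to measure spaces. But these matrices do not determine $P$ up to
gauge transformations \cite[Example~4.3]{DFS}, so that convergence of the
operators requires a further argument. For translation invariant systems,
such an argument is given in \cite[Section~4]{F2} by diagonalizing positive
operators up to a small error; see also~\cite{La}, where a trace against $S$
serves to bound minimizing sequences.

Our method of minimizing on an orbit closure and using the first variation
goes back to Kempf and Ness~\cite{KN} and, for real groups, to Richardson and
Slodowy~\cite{RS}. On the cone $\cC$ their norm can be replaced by the linear
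functional $-\Tr(SP)$. For a single space-time point, the infimum of this
functional on an orbit is known from the trace minimization principles for
matrix pencils~\cite{KV, LLB}. We use none of these results. The
simplification is that one first variation yields both the signs of the
eigenvalues and a bound for the norm, and thus replaces all the steps from
the perturbation argument to the contradiction.

Two examples show where closures have to be handled with care.

\begin{Example} \em
Let $m=n=1$ and $-SP=a\1+bX$, where
$X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $0\le b\le a$.
The gauge transformation $e^{tX}$ multiplies the eigenvalues $a\pm b$ of $-SP$
by $e^{\mp2t}$. Hence $-\Tr(SP)$ becomes
\[ (a+b)\,e^{-2t}+(a-b)\,e^{2t}, \]
with infimum $2\sqrt{a^2-b^2}=|P|$. If $b<a$, the infimum is attained at a
diagonal matrix. If $b=a>0$, the transformed operators tend to zero, and no
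norm has a minimum on the orbit. For this reason we minimize on the closure
of the orbit rather than, as in \cite[Section~7]{F1}, on the orbit itself.
\QEDrem
\end{Example}

\begin{Example} \label{exhom} \em
Let $m=n=f=2$. Choose $e,v\in\C^4$ with $v\neq0$, $\langle e|e\rangle=-1$ and
$\langle e|v\rangle=\langle v|v\rangle=0$. Let $P_\varepsilon$ be the fermionic
projector onto the span of $(e,\varepsilon v)$ and $(v,e)$. For $\varepsilon>0$,
a boost $B\in U(2,2)$ satisfies $Be=e$ and $Bv=\varepsilon v$. The unitary map
$(u_1,u_2)\mapsto(B^{-1}u_2,Bu_1)$ exchanges the two spanning vectors, so
$P_\varepsilon$ is homogeneous. The limit $P_0$ is not, because $E_1P_0$ and
$E_2P_0$ have different ranks. Thus Theorem~\ref{thmD} does not follow from
compactness alone.
\QEDrem
\end{Example}

\section{The General Existence Theorem} \label{sec4}
The next theorem is \cite[Theorem~6.1]{F1}, except that in case {\bf(C2)} we
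do not assume a bound on the action.

\begin{Thm} \label{main}
Let $(P_k)$ be a sequence in $\cC$ which satisfies one of the following
conditions, with constants $C,\delta>0$:
\begin{description}
\item[(C1)] $\cS[P_k]\le C$ and $|\Tr(E_xP_k)|\ge\delta$ for all $x$ and $k$.
\item[(C2)] $|(A_k)_{xx}|\le C$ for all $x$ and $k$.
\end{description}
Then there are $U_k\in\cG$ such that $(U_kP_kU_k^{-1})$ is bounded and
therefore has a convergent subsequence.
\end{Thm}

We postpone the proof to Section~\ref{sec5} and first deduce
Theorems~\ref{thmA}--\ref{thmC}. By continuity and gauge invariance, $\cS_\mu$
attains its infimum on a closed, gauge invariant subset of $\cC$ as soon as
one minimizing sequence satisfies {\bf(C1)} or {\bf(C2)}. This proves
Theorem~\ref{thmC}.

In Theorem~\ref{thmA}, condition {\bf(C2)} follows from $|A_{xx}|^2\le\kappa$.
For $\cK=\cC^f$, the constraint is met by a multiple of the projector onto a
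negative basis vector. Given a minimizer $P$, put $\mu=\cS_0[P]/\kappa$.
Scaling shows that $\cS_0[Q]\ge\mu\,\cT[Q]$ for every $Q\in\cC^f$ with
$\cT[Q]>0$, and this inequality is trivial if $\cT[Q]=0$. Hence $\cS_\mu\ge0$
on $\cC^f$, with equality at $P$.

In Theorem~\ref{thmB} with $\mu<\frac1{2n}$, condition {\bf(C2)} follows from
$\cS_\mu\ge(\frac1{2n}-\mu)\,\cT$. For $\mu=\frac1{2n}$, take a minimizing
sequence $(P_k)$ in $\cP^f$. After passing to a subsequence, $|\Tr(E_xP_k)|$ is
bounded away from zero for $x$ in a subset $M'\subset M$ and tends to zero for
all other $x$. With $F=\sum_{x\in M'}E_x$ we have $\Tr(FP_k)\to f$. So for
large $k$,
\[ P_k':=c_k\,FP_kF\in\cP^f,\qquad\text{where}\quad
c_k:=\frac{f}{\Tr(FP_k)}\to1. \]
Since $\cL\ge0$, we have $\cS[P_k']\le c_k^4\,\cS[P_k]$, and $(P_k')$ is again
minimizing. It satisfies {\bf(C1)} in the discrete space-time with points $M'$.
The limit given by Theorem~\ref{main}, extended by zero, is a minimizer
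in~$\cP^f$.

\section{Gauge Fixing, Proof of the General Theorem} \label{sec5}
Set $\tau(P)=-\Tr(SP)$. The norm of a positive semi-definite matrix is at most
its trace, and so
\begin{equation} \label{norm}
\|P\|=\|SP\|\le\tau(P)\qquad\text{for all }P\in\cC.
\end{equation}
Let $\cO(P)$ be the closure of $\{UPU^{-1}\mid U\in\cG\}$. We call $Q\in\cC$
{\em balanced} if $Q(x,x)$ commutes with $S$ for every $x\in M$.

\begin{Lemma} \label{gauge}
For every $P\in\cC$, the set $\cO(P)$ contains a balanced operator.
\end{Lemma}
\Proof The set $\cO(P)\subset\cC$ is closed and gauge invariant.
By~\eqref{norm}, $\tau$ attains its minimum on it at some $Q$. Fix $x$ and
consider the commutator
\[ X=[Q(x,x),S]=E_x\,(QS-SQ)\,E_x. \]
As $Q(x,x)$ and $S$ are symmetric, $X^*=-X$. Moreover, $X$ commutes with every
$E_y$. Thus $e^{tX}\in\cG$ for all $t\in\R$, and minimality gives
\[ 0=\frac{d}{dt}\Big|_{t=0}\Tr\big(S\,e^{tX}Q\,e^{-tX}\big)
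=\Tr\big(X\,(QS-SQ)\big)=\Tr(X^2). \]
But $X$ is Hermitian, because $SQ$ and $QS=S(SQ)S$ are. Hence $X=0$.
\QED

\begin{Prp} \label{bounds}
For every $P\in\cC$ there is $U\in\cG$ with
\begin{equation} \label{b0}
\|UPU^{-1}\|\le1+\sum_{x\in M}|P(x,x)|.
\end{equation}
Moreover, for every $x\in M$,
\begin{align}
|\Tr(E_xP)|\cdot|P(x,x)|&\le n^2\sqrt{2n\,\cL[A_{xx}]}, \label{b1}\\
|P(x,x)|^2&\le2n\,|A_{xx}|. \label{b2}
\end{align}
\end{Prp}
\Proof Choose a balanced $Q\in\cO(P)$. The characteristic polynomial is
continuous and invariant under conjugation, so it is the same for $Q(x,x)$ as
for $P(x,x)$. Since $Q(x,x)$ commutes with $S$ and $-SQ$ is positive
semi-definite,
\[ Q(x,x)=\begin{pmatrix}-B_1&0\\0&B_2\end{pmatrix} \]
with positive semi-definite $n\times n$ matrices $B_1,B_2$. Writing
$b_i=\Tr B_i$, we get
\[ |P(x,x)|=b_1+b_2=\tau\big(Q(x,x)\big),\qquad \Tr(E_xP)=b_2-b_1. \]
Summing the first identity over $x$ gives $\tau(Q)=\sum_x|P(x,x)|$. As $Q$ is a
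limit of operators $UPU^{-1}$, inequality~\eqref{b0} follows from~\eqref{norm}.

Let $0\le\nu_1\le\dots\le\nu_{2n}$ be the eigenvalues of $B_1$ and $B_2$ taken
together. Then $A_{xx}=P(x,x)^2$ has the characteristic roots $\nu_j^2$,
and~\eqref{b2} is the Schwarz inequality for $\sum_j\nu_j$. Both $b_1$ and
$b_2$ lie in $[n\nu_1,n\nu_{2n}]$, and so
\[ |\Tr(E_xP)|\cdot|P(x,x)|=|b_2^2-b_1^2|\le n^2\,(\nu_{2n}^2-\nu_1^2)
\le n^2\sqrt{2n\,\cL[A_{xx}]}. \]
The last step keeps only the terms $(i,j)=(1,2n)$ and $(2n,1)$ in~\eqref{crit}.
\QED

\noindent{\em Proof of Theorem~\ref{main}.} The numbers $|P_k(x,x)|$ are
bounded: in case {\bf(C1)} by~\eqref{b1} and $\cL[(A_k)_{xx}]\le\cS[P_k]$, and
in case {\bf(C2)} by~\eqref{b2}. Now apply~\eqref{b0} to each $P_k$.
\QED

\section{Existence of Homogeneous Minimizers} \label{sec6}
It remains to prove Theorem~\ref{thmD}. Let $\cH\subset\cF^f$ be the set of
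homogeneous fermionic projectors. It is not empty: identify $M$ with
$\mathbb{Z}/m\mathbb{Z}$ and project onto the span of $f$ orthogonal
eigenvectors of the cyclic shift in $\ker(S+\1)$. The set $\cH$ is gauge
invariant, and its elements have the local trace $f/m$ at every point. Both
properties pass to the closure $\overline{\cH}\subset\cF^f$. By
Theorem~\ref{main} with {\bf(C1)}, $\cS$ has a minimizer in $\overline{\cH}$,
and by Lemma~\ref{gauge} we may take it to be balanced. The next lemma
therefore finishes the proof. The matrices $\Psi SE_x\Psi$ used in it are a
version of the local correlation matrices of~\cite{DFS, F2}.

\begin{Lemma}
Every balanced $Q\in\overline{\cH}$ is homogeneous.
\end{Lemma}
\Proof Let $P_k\in\cH$ converge to $Q$, and fix $x_0,x_1\in M$. Choose $W_k$ and
$\sigma_k$ as in Def.~\ref{defhom}; along a subsequence, $\sigma_k=\sigma$ is
constant. The positive semi-definite square roots $\Psi_k=(-P_kS)^{1/2}$
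converge to $\Psi=(-QS)^{1/2}$. Since $W_k^\dagger=SW_k^{-1}S$, the matrices
$\Phi_k=W_k\Psi_k$ satisfy
\[ \Phi_k\Phi_k^\dagger=\Psi_k^2,\qquad
\Phi_k^\dagger\,SE_{\sigma(x)}\,\Phi_k=\Psi_k\,SE_x\,\Psi_k. \]
The first identity bounds $\Phi_k$. A subsequence thus has a limit $\Phi$ with
\begin{equation} \label{lim}
\Phi\Phi^\dagger=\Psi^2,\qquad
\Phi^\dagger\,SE_{\sigma(x)}\,\Phi=\Psi\,SE_x\,\Psi.
\end{equation}
Because $Q$ is balanced, $S$ commutes with
$E_y\Phi\Phi^\dagger E_y=E_y\Psi^2E_y=-Q(y,y)S$ for every $y$. When the second
identity in~\eqref{lim} is squared, the factors $S$ therefore cancel, leaving
$(\Phi^\dagger E_{\sigma(x)}\Phi)^2=(\Psi E_x\Psi)^2$. Positive semi-definite
square roots are unique, so $\Phi^\dagger E_{\sigma(x)}\Phi=\Psi E_x\Psi$.
Adding and subtracting the second identity in~\eqref{lim}, we obtain with
$E_x^\pm=\frac12(\1\pm S)E_x$ that
\[ \|E^\pm_{\sigma(x)}\Phi u\|=\|E_x^\pm\Psi u\|\qquad\text{for all }u\in H. \]
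Hence $E_x^\pm\Psi u\mapsto E^\pm_{\sigma(x)}\Phi u$ is well defined and extends
to a Euclidean isometry between the $n$-dimensional spaces $E_x^\pm(H)$ and
$E^\pm_{\sigma(x)}(H)$. Let $W$ be the direct sum of these isometries. It
commutes with $S$, so that $W^*=W^\dagger=W^{-1}$. Moreover,
$WE_xW^{-1}=E_{\sigma(x)}$ and $W\Psi=\Phi$. Finally,
\[ WQW^{-1}=-W\Psi^2W^\dagger S=-\Phi\Phi^\dagger S=-\Psi^2S=Q, \]
as required in Def.~\ref{defhom}.
\QED

\end{document}
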